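\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,tabularx,array}
\usepackage[hidelinks,unicode]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Nil}{\mathcal N}
\newcommand{\Orb}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\title{Isometries on similarity-invariant sets\\[4pt]
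\large Rigidity in $C^*$-algebras, rough isometries,\\and $L^p$-metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a Mazur--Ulam--Kadison theorem for subsets of $C^*$-algebras that are invariant under similarity. Suppose that no element of either set commutes with a nonzero ideal and that the algebras have no two-dimensional irreducible representations. Then every surjective isometry between the sets has the form $a\mapsto uJ(a)+c$, where $u$ is unitary and $J$ is a real-linear Jordan $*$-isomorphism between the multiplier algebras of two canonical essential ideals. The sets need not be open, convex, or defined by an equation, and neither hypothesis can be dropped. In particular, the similarity orbit of any one nonscalar element, regarded only as a metric space, determines an infinite-dimensional simple unital $C^*$-algebra up to isomorphism or anti-isomorphism. For this conclusion it is even enough that two orbits lie at finite Gromov--Hausdorff distance. We also classify the surjective isometries between similarity-invariant sets of operators for the $L^p$-metrics, $1<p<\infty$, $p\ne2$. The proofs combine asymptotic lines in similarity orbits, excision of pure states, and a Wigner theorem for rank-one nilpotents.
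\end{abstract}

\tableofcontents

\section{Introduction and the similarity-invariant setting}\label{sec:intro}
Let $A$ be a unital complex $C^*$-algebra, and let $G(A)$ be the identity component of its invertible group. The similarity orbit of $a\in A$ is $\Orb(a)=\{gag^{-1}:g\in G(A)\}$. Many familiar sets are unions of orbits: the idempotents, the nilpotents, the solutions of a scalar polynomial equation, the elements with a prescribed spectrum, and the matrices of determinant one. Each is a metric space under the norm distance. Such a set is typically curved and has empty interior, and the group that sweeps it out does not preserve its metric.

By the theorems of Mazur and Ulam \cite{MU} and Kadison \cite{Kad}, the latter in its real form \cite{Dang}, the metric of a $C^*$-algebra determines its Jordan structure. A long line of work asks which subsets already carry this information. Hatori and Watanabe \cite{HW} treated open subgroups of the invertible group, Hatori and Moln\'ar \cite{HM} unitary groups, and Mori and Ozawa \cite{MO} unit spheres. For spheres, a solution in all Banach spaces has since been announced \cite{Ting}. Wigner's theorem concerns the rank-one projections. It was extended to all Grassmann spaces of a separable Hilbert space by Geh\'er and \v Semrl \cite{GS}, to von Neumann algebras by Mori \cite{Mori}, and to the Calkin algebra by Ren, Qian and Wu \cite{RQW}. These results draw on interior points, on the convexity of the unit ball, or on a large supply of isometric symmetries.

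The closest earlier work concerns idempotents on a Hilbert space. Qian, Ren and Wu \cite{QRW} classified the surjective $L^p$-isometries, $1\le p\le\infty$, of the idempotents of a fixed finite rank. On separable spaces they also treated $L^p$-perturbation classes and, for the operator norm, the idempotents of infinite rank and corank. They built on results of Qian, Xiang, Wu and Yi for rank one and of Qian, Shi, Wu, Xiang and Yuan for the set of all nontrivial idempotents; see \cite[Section~1]{QRW}. The proofs in \cite{QRW} use the equation $E^2=E$ throughout, together with finite-rank operators and theorems on orthogonal projections.

We show that this rigidity is a consequence of similarity invariance alone. It holds for sets that satisfy no equation and have no manifold structure, and in algebras without nontrivial projections. It is also a large-scale phenomenon: for simple algebras, distances known only up to a bounded error still determine the algebra, up to passing to its opposite.

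The starting point is that, in an irreducible representation, a nonscalar orbit is asymptotic to a line in every rank-one nilpotent direction. Distances to remote points of these lines are asymptotically linear functions, which an isometry must transport. Norming a long segment in order to transport a functional is Figiel's idea \cite{Fig}; it was adapted to approximate isometries of Banach spaces in \cite{CDZ}. The link between Busemann functions and extreme functionals is used by Walsh \cite{Walsh}, and remote rank-one probes appear in \cite{QRW} to identify a map that has already been normalized. The main new steps here are to produce such probes in an arbitrary orbit of an arbitrary $C^*$-algebra, to match the irreducible representations of the two algebras, and to control the scalar terms that the probes miss at first order.

\subsection{Invariant sets and their ideals}
All ambient algebras are unital; in the nonunital case one adjoins a unit. Ideals are closed and two-sided. We fix one irreducible representation $(\pi,H_\pi)$ in each unitary equivalence class.

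An \emph{invariant set} is a nonempty union $S\subset A$ of orbits. Let $L_S$ be the closed linear span of the commutators $[a,x]$ with $a\in S$ and $x\in A$. Let $I_S$ be the ideal generated by $L_S$, and put
\[
\Sigma_S=\{\pi\text{ irreducible}:\pi(S)\not\subset\C1\}=\{\pi\text{ irreducible}:\pi(I_S)\ne0\}.
\]
We call $S$ \emph{$M_2$-free} if no member of $\Sigma_S$ is two-dimensional. All members then have dimension at least three.

Every nonempty subset of a commutative algebra is invariant, so central elements have to be excluded. We call $S$ \emph{proper} if no element of $S$ commutes with a nonzero ideal. In that case $I_{\Orb(a)}$ is an essential ideal for each $a\in S$, because $a$ commutes with every ideal that meets it trivially. In particular, $A$ is contained in the multiplier algebra $M(I_S)$. If $A$ is simple or $A=\B(H)$, then $S$ is proper exactly when it contains no scalar, and then $M(I_S)=A$.

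\subsection{Standard maps and an outline of the results}
A \emph{real Jordan $*$-isomorphism} is a real-linear isometric bijection that preserves squares and adjoints. Our main result, Theorem~\ref{thm:main}, states that every surjective isometry between proper $M_2$-free invariant sets $S\subset A$ and $T\subset B$ has the form
\begin{equation}\label{eq:standard}
\varphi(a)=uJ(a)+c,
\end{equation}
where $J:M(I_S)\to M(I_T)$ is a real Jordan $*$-isomorphism, $u$ is unitary, and $c$ is constant. The building blocks are the \emph{elementary maps} $\B(H)\to\B(K)$,
\begin{equation}\label{eq:elementary}
X\longmapsto UXV^*\qquad\text{and}\qquad X\longmapsto UX^*V^*,
\end{equation}
where $U,V:H\to K$ are isometries, both linear or both conjugate-linear.

Section~\ref{sec:common} constructs the probes, and Section~\ref{sec:matching} uses them to match irreducible representations. Section~\ref{sec:main} proves \eqref{eq:standard} and specializes it to simple algebras, to $\B(H)$, and to idempotents. Section~\ref{sec:rough} shows that invariant sets at finite Gromov--Hausdorff distance force simple algebras to be isomorphic or anti-isomorphic. Section~\ref{sec:Lp} treats the $L^p$-metrics, and Section~\ref{sec:comparison} shows that the hypotheses are needed.

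\section{Common algebra and probes at infinity}\label{sec:common}
We take inner products linear on the left and write $(\eta\otimes\xi)\zeta=\langle\zeta,\xi\rangle\eta$. Let $\F(H)$ denote the finite-rank operators and $\F_0(H)$ those of trace zero. The latter space is the real span of
\[
\Nil(H)=\{\eta\otimes\xi:\ \xi,\eta\ne0,\ \xi\perp\eta\}.
\]
For $t\in\F(H)$ put $\omega_t(X)=\re\tr(t^*X)$, so that $\omega_{\eta\otimes\xi}(X)=\re\langle X\xi,\eta\rangle$. Stampfli's description of the nearest scalar \cite[Theorem~2]{Sta} gives
\begin{equation}\label{eq:stampfli}
\dist(X,\C1)=\sup\{\omega_n(X):n\in\Nil(H),\ \|n\|=1\}.
\end{equation}
A \emph{plane} is a two-dimensional subspace $E\subset H$, and $\tr_EX$ is the trace of the compression of $X$ to $E$. The oscillation of a real function is $\osc f=\sup f-\inf f$. Basic facts about operator algebras, such as Kadison's transitivity theorem, can be found in \cite{Tak}. Throughout this section, $S\subset A$ is an invariant set.

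\subsection{Asymptotic lines and their localization}

\begin{lemma}[Finite-rank similarities]\label{lem:finite}
Let $\pi$ be irreducible, let $a\in A$, and put $\alpha=g\pi(a)g^{-1}$ for an invertible $g\in1+\F(H_\pi)$. For every finite-dimensional $M\subset H_\pi$ there is $a'\in\Orb(a)$ with $\pi(a')=\alpha$ and $\pi(a')^*=\alpha^*$ on $M$.
\end{lemma}
\begin{proof}
Write $g=e^y$ with $y\in\F(H_\pi)$. Let $M_1$ be the span of $M$, $\alpha M$, $\alpha^*M$, and the ranges of $y$ and $y^*$. Transitivity, applied to the real and imaginary parts of $y$, gives $z\in A$ with $\pi(z)=y$ and $\pi(z)^*=y^*$ on $M_1$. Then $\pi(e^z)=Wg$, where $W$ is reduced by $M_1$ and is the identity there. Take $a'=e^zae^{-z}$, so that $\pi(a')=W\alpha W^{-1}$.
\end{proof}

\begin{lemma}[Asymptotic lines]\label{lem:lines}
Let $\alpha\in\B(H)$, suppose that $E=\spn\{x,\alpha x\}$ is a plane, and put $\kappa=\tr_E\alpha$. For orthonormal $\xi,\eta\in H$ there is an invertible $g\in1+\F(H)$ such that $\alpha'=g\alpha g^{-1}$ satisfies
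\begin{equation}\label{eq:normalform}
\alpha'\xi=\eta,\qquad \alpha'^*\eta=\xi+\overline\kappa\eta.
\end{equation}
If $\alpha'$ is any operator satisfying \eqref{eq:normalform} and $y=\eta\otimes\eta-\xi\otimes\xi$, then
\begin{equation}\label{eq:line}
e^{sy}\alpha'e^{-sy}=e^{2s}\,\eta\otimes\xi+Y(s),\qquad Y(s)=\alpha_0+e^{-s}\alpha_1+e^{-2s}\alpha_2,
\end{equation}
where $\alpha_0-\alpha'$, $\alpha_1$ and $\alpha_2$ have finite rank, and $\tr_{\spn\{\xi,\eta\}}Y(s)=\kappa$.
\end{lemma}
\begin{proof}
Choose $v\in E$ with $v\perp x$ and $\langle\alpha x,v\rangle=1$. Computing the trace in the basis $x,\alpha x$ gives $\kappa=\langle\alpha^2x,v\rangle$. The space $N=\{v,\alpha^*v\}^\perp$ meets $E$ trivially, so it is a complement of $E$. Working in a finite-dimensional subspace containing $E$, $\alpha^*v$, $\xi$ and $\eta$, choose $g$ with
\[
gx=\xi,\qquad g\alpha x=\eta,\qquad gN=\{\xi,\eta\}^\perp.
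\]
Then $\langle g\zeta,\eta\rangle=\langle\zeta,v\rangle$ for all $\zeta$, and hence $\langle\alpha'g\zeta,\eta\rangle=\langle\alpha\zeta,v\rangle$. This number is $1$ for $\zeta=x$, is $\kappa$ for $\zeta=\alpha x$, and is $0$ for $\zeta\in N$. This proves \eqref{eq:normalform}.

Conjugation by $e^{sy}$ multiplies the blocks of an operator on $\C\eta\oplus\{\xi,\eta\}^\perp\oplus\C\xi$ by $e^{js}$ with $|j|\le2$. By \eqref{eq:normalform}, the block with $j=2$ is $\eta\otimes\xi$ and the two blocks with $j=1$ vanish. The diagonal blocks do not change.
\end{proof}

The next lemma performs a finite-rank similarity inside $A$ with control of the full $C^*$-norm. It rests on the excision theorem of Akemann, Anderson and Pedersen \cite[Proposition~2.2]{AAP}: for a pure state $\sigma$ of $A$ there is a net of positive contractions $h_i\in A$ such that $\sigma(h_i)=1$ and $\|h_ich_i-\sigma(c)h_i^2\|\to0$ for all $c\in A$.

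\begin{lemma}[Localization]\label{lem:local}
Let $\pi$ be irreducible, $a\in A$, and $y\in\F(H_\pi)$. There is a bounded net $(x_i)$ in $\Orb(a)$ such that $\pi(x_i)\to e^y\pi(a)e^{-y}$ $*$-strongly and, for every $b\in A$,
\[
\limsup_i\|x_i-b\|\le\max\Bigl\{\|a-b\|,\ \max_{0\le s\le1}\|e^{sy}\pi(a)e^{-sy}-\pi(b)\|\Bigr\}.
\]
\end{lemma}
\begin{proof}
Fix a unit vector $\zeta\in H_\pi$ and excise $\sigma=\langle\pi(\cdot)\zeta,\zeta\rangle$. Then $\pi(h_i)\zeta=\zeta$, and
\[
\pi(h_i)\pi(c)\zeta=\pi(h_ich_i)\zeta\longrightarrow\sigma(c)\zeta.
\]
Thus $\pi(h_i)\to\zeta\otimes\zeta$ strongly. Since $H_\pi=\pi(A)\zeta$, we can write $y$ as a finite sum $\sum_j\pi(c_j)(\zeta\otimes\zeta)\pi(d_j)$. Put $z_i=\sum_jc_jh_id_j$ and $x_i=e^{z_i}ae^{-z_i}$. The convergence assertion follows.

Form the quotient of the $C^*$-algebra of bounded nets in $A$ by the nets tending to zero. Its norm is the upper limit. Let $h,z,x$ be the classes of our nets, and let $D$ be the $C^*$-algebra generated by $h$ and the constant nets. Then $hch=\sigma(c)h^2$ for $c\in A$. It suffices to bound $\|\lambda(x-b)\|$ for each irreducible representation $\lambda$ of $D$.

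If $\lambda(h)=0$, then $\lambda(x-b)=\lambda(a-b)$. Otherwise let $P$ be the support projection of $\lambda(h)$. We have $P\lambda(c)P=\sigma(c)P$, so the compression by $P$ of any word in $\lambda(A)$ and $\lambda(h)$ is a multiple of $P$ or of a power of $\lambda(h)$. These compressions commute, and irreducibility forces $P$ to have rank one. Write $\lambda(h)=s\,\zeta'\otimes\zeta'$ with $\|\zeta'\|=1$ and $0<s\le1$. The closure of $\lambda(A)\zeta'$ is invariant under $\lambda(D)$, so $\zeta'$ is cyclic for $\lambda(A)$, and its vector state is $\sigma$. We may therefore identify $(\lambda|_A,\zeta')$ with $(\pi,\zeta)$. Then $\lambda(z)=sy$ and $\lambda(x-b)=e^{sy}\pi(a)e^{-sy}-\pi(b)$.
\end{proof}

For $\pi\in\Sigma_S$, let $\Gamma_\pi$ be the set of numbers $\tr_E\pi(a)$, where $a\in S$ and $E$ is a plane of the form $\spn\{x,\pi(a)x\}$. Every $a\in S$ with $\pi(a)\notin\C1$ contributes to this set.

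\begin{proposition}[Probes]\label{prop:probes}
Let $\pi\in\Sigma_S$ and $\kappa\in\Gamma_\pi$. Let $\xi,\eta$ be an orthonormal basis of a plane $E\subset H_\pi$, and put $n=\eta\otimes\xi$. There are a bounded family $(Y_R)_{R\ge1}$ in $\B(H_\pi)$ with $\tr_EY_R=\kappa$ and, for each $R$, a bounded net $(x_{R,i})_i$ in $S$ with $\pi(x_{R,i})\to Rn+Y_R$ strongly, such that
\begin{equation}\label{eq:probe}
\limsup_i\|x_{R,i}-b\|\le\|Rn+Y_R-\pi(b)\|
\end{equation}
for every $b\in A$ and all $R\ge R(b)$. Consequently, the commutant of $\pi(S)$ is $\C1$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:finite} and~\ref{lem:lines}, there is $a\in S$ such that $\pi(a)$ satisfies \eqref{eq:normalform}. Let $X(s)=e^{2s}n+Y(s)$ be the curve \eqref{eq:line}. For $R=e^{2r}$, put $Y_R=Y(r)$ and apply Lemma~\ref{lem:local} to $a$ and $ry$.

Fix $b$ and put $\beta=\pi(b)$. For $0\le s\le r$ and $\lambda=e^{2(r-s)}$,
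\[
\lambda(X(s)-\beta)=(X(r)-\beta)+(\lambda-1)(Y(s)-\beta)+Y(s)-Y(r).
\]
Since $Y$ is bounded and Lipschitz on $[0,\infty)$, it follows that
\[
\lambda\|X(s)-\beta\|\le\|X(r)-\beta\|+C(\lambda-1),
\]
with $C$ independent of $r$ and $s$. For large $r$, the number $\|X(r)-\beta\|$ exceeds both $C$ and $\|a-b\|$. It is then the maximum in Lemma~\ref{lem:local}, which proves \eqref{eq:probe}. Finally, an operator commuting with $\pi(S)$ commutes with $n+Y_R/R$, hence with every element of $\Nil(H_\pi)$, and so is scalar.
\end{proof}

\begin{lemma}[Second-order expansion]\label{lem:expansion}
Let $n=\eta\otimes\xi$ and $E$ be as above, and put $Q_\zeta=1-\zeta\otimes\zeta$. Uniformly for $Y$ in a bounded set,
\begin{equation}\label{eq:expansion}
\|Rn+Y\|^2=|R+\langle Y\xi,\eta\rangle|^2+\|Q_\eta Y\xi\|^2+\|Q_\xi Y^*\eta\|^2+O(R^{-1}).
\end{equation}
If $(Y_R)$ is bounded, $\tr_EY_R=0$, and scalars $\mu_R$ satisfy $\|Rn+Y_R+\mu_R1\|\le\|Rn+Y_R\|$ for large $R$, then $\mu_R\to0$.
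\end{lemma}
\begin{proof}
Put $X=Rn+Y$. On $\C\xi\oplus\xi^\perp$, the operator $X^*X$ has diagonal blocks $\|X\xi\|^2$ and $D=O(1)$, and off-diagonal column $w=RQ_\xi Y^*\eta+O(1)$. The Schur complement vanishes at the spectral value $\Lambda=\|X\|^2=R^2+O(R)$. Thus
\[
\Lambda=\|X\xi\|^2+\langle(\Lambda-D)^{-1}w,w\rangle,
\]
which gives \eqref{eq:expansion}. For the second assertion, apply $Rn+Y_R+\mu_R1$ to $\xi$ and compare with \eqref{eq:expansion} for $Y_R$. This shows that $\mu_R$ is bounded. We may then use \eqref{eq:expansion} on both sides of the assumed inequality, and obtain
\[
2|\mu_R|^2+2\re(\overline{\mu_R}\tr_EY_R)\le O(R^{-1}).\qedhere
\]
\end{proof}

\subsection{Transport of functionals}
Let $S_0$ be a subset of a normed space, and let $\omega$ be a real-linear functional of norm at most one. We say that $S_0$ \emph{escapes along} $\omega$ if, for every finite $F\subset S_0$ and $\delta>0$, there are $x_+,x_-\in S_0$ with
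\begin{equation}\label{eq:escape}
\|x_\pm-b\|\le\pm\,\omega(x_\pm-b)+\delta\qquad(b\in F).
\end{equation}
By \eqref{eq:expansion}, $\|Rn+Y\|=\omega_n(Rn+Y)+O(R^{-1})$. Proposition~\ref{prop:probes}, applied to $n$ and $-n$, therefore shows that
\begin{equation}\label{eq:Sescapes}
S\text{ escapes along }\omega_n\circ\pi\qquad(\pi\in\Sigma_S,\ n\in\Nil(H_\pi),\ \|n\|=1).
\end{equation}
An \emph{$\eps$-isometry} is a map that changes every distance by at most $\eps$. The next lemma is Figiel's argument in the form we need.

\begin{lemma}[Transport]\label{lem:transport}
Suppose that $S_0$ escapes along $\omega$, and let $\varphi$ be an $\eps$-isometry of $S_0$ into a normed space, $\eps\ge0$. There is a real-linear functional $\psi$ with $\|\psi\|\le1$ and $\osc(\psi\varphi-\omega)\le3\eps$. For any such $\psi$, the inequalities $\|\psi\pm\tau\|\le1$ imply $\osc(\tau\varphi)\le8\eps$.
\end{lemma}
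\begin{proof}
Given $F$ and $\delta$, choose $x_\pm$ as in \eqref{eq:escape}, and let $\psi$ norm $\varphi(x_+)-\varphi(x_-)$. For $b\in F$, the function $f=\psi\varphi-\omega$ satisfies
\[
f(x_+)-f(b)\le\eps+\delta,\qquad f(b)-f(x_-)\le\eps+\delta,\qquad f(x_-)-f(x_+)\le\eps.
\]
Its oscillation on $F$ is thus at most $3\eps+2\delta$. Take a weak$^*$ cluster point as $F$ increases and $\delta\to0$.

The first of the three inequalities holds for every functional of norm at most one. Applied to $\psi\pm\tau$, it gives $|\tau\varphi(x_+)-\tau\varphi(b)|\le4\eps+\delta$ for $b\in F$. The last assertion follows.
\end{proof}

\subsection{The linear span of an invariant set}

\begin{lemma}[Independence]\label{lem:independence}
A continuous real-linear functional on $A$ that is bounded on $S$ vanishes on $L_S$. In particular, suppose that $\pi_1,\dots,\pi_k$ are distinct irreducible representations, $t_j\in\F(H_{\pi_j})$, and $\sum_j\omega_{t_j}\circ\pi_j$ is bounded on $S$. Then $t_j$ is scalar whenever $\pi_j\in\Sigma_S$.
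\end{lemma}
\begin{proof}
Write the functional as $\re f$ with $f$ complex linear. For $a\in S$ and $x\in A$, the entire function $w\mapsto f(e^{wx}ae^{-wx})$ has bounded real part. It is constant, so $f([x,a])=0$. In the special case this reads $\sum_j\tr([\pi_j(a),t_j^*]\pi_j(x))=0$ for all $x$. The representations are inequivalent, so $t_j^*$ commutes with $\pi_j(S)$. Now use Proposition~\ref{prop:probes}.
\end{proof}

We use the triple product $\{x,y,z\}=xy^*z+zy^*x$. The first assertion below belongs to Herstein's theory of Lie ideals \cite{Her,BKS}; the short proof is included.

\begin{lemma}[Generation]\label{lem:generation}
We have $[I_S,A]\subset L_S$. If $S$ is $M_2$-free, then every closed real subspace $C\subset A$ that contains $L_S$ and is closed under the triple product contains $I_S$.
\end{lemma}
\begin{proof}
The set $D=\{d\in A:[d,A]\subset L_S\}$ contains $S$. It is a closed subalgebra, since $[dd',x]=[d,d'x]+[d',xd]$. It is invariant under similarities, so $[D,A]\subset D$. For $d,d'\in D$ and $x,y\in A$, we get successively
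\[
[d,d']x=[d,d'x]-d'[d,x]\in D,\qquad y[d,d']x=[d,d']xy-[[d,d']x,y]\in D.
\]
Thus $D$ contains the ideal generated by $[S,S]$. By Proposition~\ref{prop:probes}, no $\pi\in\Sigma_S$ annihilates this ideal, so it contains $I_S$.

Let $L$ be the span of the commutators of elements of $I_S$. It is self-adjoint and contained in $C$. Hence $C$ contains the cubes $x^3=\frac12\{x,x^*,x\}$, $x\in L$, and these are closed under complex multiples. It suffices to prove that a functional $\tau\in I_S^*$ vanishing on $L$ and on these cubes is zero.

Regard $\tau$ as a normal tracial functional on $W=I_S^{**}$. By polarization and separate weak$^*$ continuity, $\tau(x^3)=0$ whenever $x$ is a sum of commutators of $W$. If $q,q',q''$ are orthogonal equivalent projections, the choice $x=2q-q'-q''$ gives $6\tau(q)=0$. Since $I_S$ has no irreducible representation of dimension at most two, $W$ has no summand of type $\mathrm I_1$ or $\mathrm I_2$. Every nonzero projection of $W$ therefore dominates a nonzero such $q$: use an abelian projection in a homogeneous type I summand, and repeated halving in the continuous part. So every projection is an orthogonal sum of such projections, and $\tau=0$.
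\end{proof}

\section{Irreducible representations: nilpotent directions and matching}\label{sec:matching}

\subsection{A Wigner theorem for rank-one nilpotents}
The \emph{wings} of $\Nil(H)$ are the linear spaces $\eta\otimes\eta^\perp$ and $\xi^\perp\otimes\xi$. If $\dim H\ge3$, any two elements of $\Nil(H)$ are joined by a chain
\begin{equation}\label{eq:chain}
\eta\otimes\xi,\quad\eta\otimes\zeta,\quad\eta'\otimes\zeta,\quad\eta'\otimes\xi'\qquad(0\ne\zeta\perp\eta,\eta'),
\end{equation}
in which consecutive terms lie in a common wing. We use the nonbijective form of Wigner's theorem \cite{Geh}: a map between the lines of two complex Hilbert spaces that preserves transition probabilities is induced by a linear or conjugate-linear isometry.

\begin{lemma}\label{lem:wigner}
Let $\dim H\ge3$, and let $\theta$ map $\Nil(H)\cup\{0\}$ to operators of rank at most one on a Hilbert space $K$. Suppose that $\theta$ preserves norms, is real linear on each wing, and is continuous on the nilpotents supported in any finite-dimensional subspace. Then either all nonzero values of $\theta$ have the same range, or they all have the same kernel, or $\theta$ is the restriction of an elementary map.
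\end{lemma}
\begin{proof}
If a sum of two rank-one operators has rank at most one, they share their range or their kernel. Hence the image of a wing has a common range or a common kernel. It cannot have both, since its real dimension is at least four.

Let $M\subset H$ have finite dimension at least three. For a unit vector $\eta\in M$, the alternative for the wing $\eta\otimes\eta^\perp$ can be tested on $\eta\otimes(M\ominus\C\eta)$, and each alternative is a closed condition on $\eta$. By connectedness, the alternative does not depend on $\eta$. The same is true of the other family of wings. If the two families have the same alternative, \eqref{eq:chain} gives one of the first two conclusions.

Otherwise, after replacing $\theta$ by $\theta(\cdot)^*$ if necessary, the range of $\theta(\eta\otimes\xi)$ is a line $f(\eta)$ depending only on $\C\eta$, and the range of its adjoint is a line $g(\xi)$ depending only on $\C\xi$. For unit vectors $\xi$ and $v\in g(\xi)$, write $\theta(\eta\otimes\xi)=U_\xi\eta\otimes v$. Then $U_\xi$ is a real-linear isometry on $\xi^\perp$ taking complex lines into complex lines. Thus $U_\xi(i\eta)=\pm iU_\xi\eta$, and the sign is constant by continuity. Any two vectors lie in some $\xi^\perp$, so $f$ preserves transition probabilities. So does $g$. Wigner's theorem gives linear or conjugate-linear isometries $U,V$ with
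\[
\theta(\eta\otimes\xi)=c(\eta,\xi)\,U\eta\otimes V\xi,\qquad|c(\eta,\xi)|=1.
\]
Additivity gives $c(\eta,\xi)=c(\eta',\xi)$ for linearly independent $\eta,\eta'\in\xi^\perp$. As $\dim\xi^\perp\ge2$, this holds for all nonzero $\eta,\eta'\in\xi^\perp$. The second variable is treated in the same way. By \eqref{eq:chain}, $c$ is constant, and we absorb it into $U$. Finally, $(i\eta)\otimes(i\xi)=\eta\otimes\xi$ forces $U$ and $V$ to be both linear or both conjugate-linear.
\end{proof}

\subsection{Matched and hidden representations}
Let $S\subset A$ and $T\subset B$ be $M_2$-free invariant sets. Let $\varphi:S\to T$ and $\varphi':T\to S$ be maps such that $\varphi'\varphi$ and $\varphi\varphi'$ are at bounded distance from the identity. We assume the following condition for $\varphi$, and its analogue for $\varphi'$ with a possibly different $\eps$.
\begin{itemize}
\item[(E)] For each $\pi\in\Sigma_S$ and $n\in\Nil(H_\pi)$, we are given an irreducible representation $\rho_n$ of $B$ and a rank-one operator $\theta(n)$ on its space such that
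\[
\|\theta(n)\|=\|n\|,\qquad\osc\bigl(\omega_{\theta(n)}\circ\rho_n\circ\varphi-\omega_n\circ\pi\bigr)\le3\eps\|n\|.
\]
\end{itemize}
The extreme points of the dual unit ball of $B$ are the functionals $\langle\rho(\cdot)\xi,\eta\rangle$ with $\rho$ irreducible and $\|\xi\|=\|\eta\|=1$. So (E) says that the functional in Lemma~\ref{lem:transport} can be chosen extreme. This will be verified in Sections~\ref{sec:main} and~\ref{sec:rough}.

Call $\pi\in\Sigma_S$ \emph{matched} if some $\rho_n$ belongs to $\Sigma_T$, and \emph{hidden} otherwise. We use the same terms for members of $\Sigma_T$, with $\varphi'$ in place of $\varphi$.

\begin{proposition}[Matching]\label{prop:matching}
There is a bijection $\pi\mapsto\rho$ between the matched members of $\Sigma_S$ and those of $\Sigma_T$, together with bijective elementary maps $\Theta_\pi:\B(H_\pi)\to\B(H_\rho)$, such that
\begin{equation}\label{eq:matching}
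\dist\bigl(\Theta_\pi^{-1}\rho(\varphi(a)-\varphi(b))-\pi(a-b),\ \C1\bigr)\le3\eps\qquad(a,b\in S).
\end{equation}
The corresponding statement for $\varphi'$ holds with the inverse bijection and the inverse maps.
\end{proposition}
\begin{proof}
Fix a matched $\pi$, and choose $n$ with $\rho=\rho_n\in\Sigma_T$. A continuous functional that is bounded on $\varphi(S)$ is bounded on $T$. By Lemma~\ref{lem:independence}, every real-linear relation in $\Nil(H_\pi)$ therefore has the consequence
\begin{equation}\label{eq:relations}
\sum_jr_jn_j=0\quad\Longrightarrow\quad\sum_{j:\,\rho_{n_j}=\rho}r_j\theta(n_j)\in\C1.
\end{equation}
Since $\dim H_\rho\ge3$, a scalar of rank at most two is zero. In particular, $\rho_{rn}=\rho$ and $\theta(rn)=r\theta(n)$ for real $r\ne0$.

Let $m$ lie in a common wing with $n$ and be real-linearly independent of $n$. If $\rho_m\ne\rho$, then \eqref{eq:relations} gives $\theta(n+rm)=\theta(n)$ for all real $r$, contrary to the preservation of norms. Thus $\rho_m=\rho$. By \eqref{eq:chain}, this holds for every $m\in\Nil(H_\pi)$.

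For any real-linearly independent $n,m$ in a wing, we now have
\[
\theta(n)+r\theta(m)-\theta(n+rm)=\lambda_r1.
\]
If $\lambda_r\ne0$, then $\dim H_\rho=3$ and the three summands, divided by $\lambda_r$, are rank-one idempotents. In that case $\tr\theta(n)=r\tr\theta(m)\ne0$, which happens for at most one $r$. Using another $r\ne0$, we see that $\theta(n)$ and $\theta(m)$ share their range or kernel. Then $\lambda_r=0$ for all $r$, so $\theta$ is real linear on wings.

By \eqref{eq:relations}, $\theta$ extends modulo scalars to a real-linear map on $\F_0(H_\pi)$. On the nilpotents supported in a finite-dimensional subspace, $\theta$ is thus a locally bounded map into a finite-dimensional space. Its graph is closed, because a class modulo scalars contains at most one operator of rank at most one. Hence $\theta$ is continuous there, and Lemma~\ref{lem:wigner} applies.

Suppose that the values of $\theta$ have a common range or a common kernel. Then $\theta$ itself extends real linearly to $\F_0(H_\pi)$, with values of rank at most one. If $\tr\theta(t)=0$, then $\theta(t)\in\Nil(H_\rho)\cup\{0\}$. Condition (E) for $\varphi'$ and Lemma~\ref{lem:independence} then show that $t$ is a scalar plus an operator of rank at most one. Among the traceless operators supported in a fixed three-dimensional subspace, those with $\tr\theta(t)=0$ form a real space of dimension at least $14$. But the traceless parts of the $3\times3$ matrices of rank at most one form a set of real dimension at most $10$. This contradiction shows that $\theta$ is the restriction of an elementary map $\Theta$, given by isometries $U,V$.

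The operator $\Theta(\eta\otimes\xi)$ is nilpotent exactly when $\xi\perp Q\eta$, where $Q$ is one of the linear operators $V^*U$ and $U^*V$. Let $n=\eta\otimes\xi\ne0$ with $\xi\perp\eta,Q\eta$. By Lemma~\ref{lem:independence}, the representation and the operator that (E) for $\varphi'$ assigns to $\Theta(n)$ must be $\pi$ and $n$. So $\rho$ is matched, its partner is $\pi$, and its elementary map $\Theta'$ satisfies $\Theta'\Theta(n)=n$ for all these $n$.

Every $\eta\ne0$ admits such a $\xi\ne0$. Some $\eta$ admits two independent ones; in dimension three, take an eigenvector of $Q$. The second fact shows that $\Theta'\Theta$ has the first form in \eqref{eq:elementary}, say $X\mapsto U_1XV_1^*$. The first fact shows that $U_1$ fixes every line, so $U_1$ is scalar. In the same way $V_1$ is scalar, and therefore $\Theta'\Theta$ is the identity. By symmetry, so is $\Theta\Theta'$.

Put $\Theta_\pi=\Theta$. Since $\omega_{\Theta(n)}=\omega_n\circ\Theta^{-1}$, inequality \eqref{eq:matching} follows from (E) and \eqref{eq:stampfli}.
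\end{proof}

\section{The norm metric: scalar corrections and classification}\label{sec:main}

\begin{theorem}[Rigidity of invariant sets]\label{thm:main}
Let $S\subset A$ and $T\subset B$ be proper $M_2$-free invariant sets in unital $C^*$-algebras, and let $\varphi:S\to T$ be a surjective isometry. There are a real Jordan $*$-isomorphism $J:M(I_S)\to M(I_T)$ with $J(I_S)=I_T$, a unitary $u\in M(I_T)$, and an element $c\in M(I_T)$ such that
\[
\varphi(a)=uJ(a)+c\qquad(a\in S).
\]
The triple $(J,u,c)$ is unique.
\end{theorem}

We first check (E) with $\eps=0$. Let $\pi\in\Sigma_S$, and let $n\in\Nil(H_\pi)$ have norm one. By \eqref{eq:Sescapes} and Lemma~\ref{lem:transport}, the functionals $\psi$ of norm at most one for which $\psi\varphi-\omega_n\pi$ is constant form a nonempty weak$^*$ compact convex set. By the last assertion of that lemma, an extreme point of this set is extreme in the dual unit ball. The same applies to $\varphi'=\varphi^{-1}$, so Proposition~\ref{prop:matching} is available.

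Two difficulties remain. Formula \eqref{eq:matching} allows a scalar correction depending on the point, and it gives no information in the hidden representations.

\subsection{Scalar corrections are constant}
We use Fillmore's theorem \cite{Fil}: a nonscalar complex matrix is similar to a matrix with any prescribed diagonal having the correct sum.

\begin{lemma}\label{lem:scalars}
Let $S$ be an invariant set, and let $\pi\in\Sigma_S$ have dimension at least three. If $\gamma:S\to\C$ satisfies
\[
\|\pi(a-b)+(\gamma(a)-\gamma(b))1\|\le\|a-b\|\qquad(a,b\in S),
\]
then $\gamma$ is constant on $\{a\in S:\pi(a)\notin\C1\}$.
\end{lemma}
\begin{proof}
For a plane $E$ and $\kappa\in\Gamma_\pi$, put
\[
Z(E,\kappa)=\{b\in S:\tr_E\pi(b)=\kappa\}.
\]
By the definition of $\Gamma_\pi$, these sets cover all $b\in S$ with $\pi(b)\notin\C1$. Take the probes of Proposition~\ref{prop:probes} for $E$ and $\kappa$. For each $R$ the net $\gamma(x_{R,i})$ is bounded; let $\gamma_R$ be a cluster point. For $b\in Z(E,\kappa)$ and large $R$, lower semicontinuity of the norm and \eqref{eq:probe} give
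\[
\|Rn+Y_R-\pi(b)+(\gamma_R-\gamma(b))1\|\le\|Rn+Y_R-\pi(b)\|.
\]
Since $\tr_E(Y_R-\pi(b))=0$, Lemma~\ref{lem:expansion} yields $\gamma_R\to\gamma(b)$. The numbers $\gamma_R$ do not depend on $b$. Hence $\gamma$ is constant on $Z(E,\kappa)$.

Let $e_1,e_2,e_3$ be orthonormal, put $E=\spn\{e_1,e_2\}$ and $E'=\spn\{e_1,e_3\}$, and let $\kappa,\kappa'\in\Gamma_\pi$. By Lemmas~\ref{lem:finite} and~\ref{lem:lines}, there is $a\in S$ with $\pi(a)e_1=e_2$. The compression of $\pi(a)$ to $E+E'$ is nonscalar. If its trace is $t$, it is similar to a matrix with diagonal
\[
(\kappa+\kappa'-t,\ t-\kappa',\ t-\kappa).
\]
Extend this similarity by the identity. Lemma~\ref{lem:finite} then gives a point of $Z(E,\kappa)\cap Z(E',\kappa')$. Thus all our sets are nonempty, and $\gamma$ has the same value on two of them whenever the planes are perpendicular in this sense.

Two planes in a three-dimensional space, equal or not, are both perpendicular to a third. For two arbitrary planes, there is a third that contains a line from each. All the values therefore agree.
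\end{proof}

\subsection{The matched representations are faithful}
We work under the hypotheses of Theorem~\ref{thm:main}. Let $\Sigma_S^0$ and $\Sigma_T^0$ be the sets of matched representations. An irreducible representation outside $\Sigma_T$ is constant on each orbit in $T$. Hence (E) and \eqref{eq:stampfli} give
\begin{equation}\label{eq:hidden}
\pi\text{ hidden},\quad\varphi(a')\in\Orb(\varphi(a))\quad\Longrightarrow\quad\pi(a'-a)\in\C1,
\end{equation}
and likewise for $\varphi^{-1}$. On an ideal seen only by hidden representations, $\varphi$ would thus exchange orbit directions with central directions. We rule this out by comparing two perturbations. A small scalar changes the norm of a large square-zero element to second order, while a small displacement along an orbit can change the norm of a large scalar to first order.

\begin{proposition}\label{prop:faithful}
The representations in $\Sigma_S^0$ are jointly faithful on $A$, and those in $\Sigma_T^0$ are jointly faithful on $B$.
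\end{proposition}
\begin{proof}
We begin with an observation: if $a$ does not commute with an ideal $K$, there is $m\in K$ with $m^2=0$ and $mam\ne0$. Indeed, choose an irreducible $\pi$ with $\pi(K)\ne0$ and $\pi(a)\notin\C1$, and orthonormal $\xi,\eta$ with $\langle\pi(a)\xi,\eta\rangle\ne0$. By transitivity, there are $h=h^*$ and $k$ in $K$ with
\[
\pi(h)\xi=\xi,\quad\pi(h)\eta=-\eta,\quad\pi(k)\eta=\xi,\quad\pi(k)^*\xi=\eta.
\]
Then $m=h_+kh_-$ has square zero, and $\langle\pi(mam)\eta,\xi\rangle=\langle\pi(a)\xi,\eta\rangle\ne0$.

Suppose that $\Sigma_S^0$ is not jointly faithful. Since $I_S$ is essential, the ideal $K=I_S\cap\bigcap_{\pi\in\Sigma_S^0}\ker\pi$ is nonzero. Fix $a\in S$, put $b=\varphi(a)$ and $\delta=1/25$, and choose $m\in K$ as above. For real $t$, the point $(1+tm)a(1-tm)$ of $S$ equals $a+d$, where
\[
d=t[m,a]-t^2mam\in K.
\]
Put $R=\|d\|$, and take $t$ so large that $d/R$ is within $\delta^2$ of a square-zero element $n_0$ of norm one. The triangular block form of $n_0$ gives $\|n_0+\mu1\|\le\frac12(1+\sqrt{1+4|\mu|^2})\le1+|\mu|^2$. Thus
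\begin{equation}\label{eq:flat}
\|d+\mu1\|\le R(1+2\delta^2)\qquad(|\mu|\le\delta R).
\end{equation}

Let $z=\varphi(a+d)-b$. If $\rho\in\Sigma_T$ is hidden, then $\rho(z)$ is scalar by \eqref{eq:hidden} for $\varphi^{-1}$. If $\rho$ is matched with $\pi$, then $\pi(d)=0$, and $\rho(z)$ is scalar by \eqref{eq:matching} for $\varphi^{-1}$. Since $I_T$ is essential, $z$ is central in $B$. Also $\|z\|=R$.

Choose $\lambda$ in the spectrum of $z$ with $|\lambda|=R$. Let $f$ be a continuous function with $f(\lambda)=1$ that vanishes outside the disc of radius $\delta^2R$ about $\lambda$. Let $K'$ be the ideal generated by $f(z)$, and choose $m'\in K'$ with $m'^2=0$ and $m'bm'\ne0$. Then
\[
q(w)=(1+wm')b(1-wm')-b\qquad(w\in\C)
\]
is a $K'$-valued polynomial of degree two with $q(0)=0$. Choose $s>0$ such that $\max_{|w|=s}\|q(w)\|=\delta R$, and let the maximum be attained at $w_0$. An irreducible representation that norms $q(w_0)$ does not annihilate $f(z)$. The numerical radius is at least half the norm, so there is a state $\sigma$, factoring through that representation, with
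\[
|\sigma(q(w_0))|\ge\delta R/2,\qquad|\sigma(z)-\lambda|\le\delta^2R.
\]
For a scalar polynomial $P(w)=P_1w+P_2w^2$, Carath\'eodory's inequality gives $|P_j|s^j\le2\max_{|w|=s}\re P$. Hence $\max|P|\le4\max\re P$ on that circle. Apply this to $P=-\overline\lambda R^{-1}\sigma\circ q$. We obtain $w$ with $|w|=s$ and
\begin{equation}\label{eq:lower}
\|z-q(w)\|\ge\re\bigl(\overline\lambda R^{-1}\sigma(z-q(w))\bigr)\ge R(1-\delta^2+\delta/8).
\end{equation}

Write $\varphi^{-1}(b+q(w))=a+e$. Then $\|e\|\le\delta R$ and $\|d-e\|=\|z-q(w)\|$. Let $\pi$ be an irreducible representation of $A$. If $\pi(K)=0$, then $\|\pi(d-e)\|\le\delta R$. Otherwise $\pi$ is a hidden member of $\Sigma_S$, so $\pi(e)$ is scalar by \eqref{eq:hidden}, and \eqref{eq:flat} applies. Therefore $\|d-e\|\le R(1+2\delta^2)$. With \eqref{eq:lower} this gives $\delta\ge1/24$, a contradiction. The assertion for $B$ follows by symmetry.
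\end{proof}

\subsection{Recovering the Jordan isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Affine extension.} Fix $a_0\in S$. For a matched pair $(\pi,\rho)$, formula \eqref{eq:matching} gives a function $\gamma_\pi:S\to\C$ with
\begin{equation}\label{eq:gamma}
\Theta_\pi^{-1}\rho(\varphi(a)-\varphi(a_0))=\pi(a-a_0)+\gamma_\pi(a)1.
\end{equation}
It satisfies the hypothesis of Lemma~\ref{lem:scalars}.

Let $a_1,\dots,a_k\in S$, and let $\Sigma$ consist of those $\pi\in\Sigma_S^0$ for which no $\pi(a_j)$ is scalar. The other members of $\Sigma_S^0$ annihilate the essential ideal $K=\bigcap_jI_{\Orb(a_j)}$. If $\Sigma$ annihilates $x\in A$, then $xK=0$ by Proposition~\ref{prop:faithful}, and so $x=0$. Thus $\Sigma$ is jointly faithful. For real $r_j$ with sum zero, Lemma~\ref{lem:scalars} and \eqref{eq:gamma} now give
\[
\Bigl\|\sum_jr_ja_j\Bigr\|=\sup_{\pi\in\Sigma}\Bigl\|\Theta_\pi^{-1}\rho\Bigl(\sum_jr_j\varphi(a_j)\Bigr)\Bigr\|\le\Bigl\|\sum_jr_j\varphi(a_j)\Bigr\|.
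\]
By symmetry, equality holds. So $\varphi$ extends to an affine isometry on the real affine hull $\widehat S$ of $S$.

The set $\widehat S$ is again invariant, and \eqref{eq:gamma} extends to it with $\gamma_\pi$ affine. By Lemma~\ref{lem:scalars}, applied to $\widehat S$, this function is constant off a proper affine subspace. It is therefore constant, and its value at $a_0$ is zero.

Regard $A$ and $B$ as subalgebras of
\[
\M_S=\prod_{\pi\in\Sigma_S^0}\B(H_\pi),\qquad\M_T=\prod_{\rho\in\Sigma_T^0}\B(H_\rho).
\]
The ideals $I_S$ and $I_T$ are weakly dense there, and their idealizers are $M(I_S)$ and $M(I_T)$. The product $\Theta$ of the maps $\Theta_\pi$ preserves triple products. By \eqref{eq:elementary} it has the form $uJ$, where $u=\Theta(1)$ is unitary and $J:\M_S\to\M_T$ is a real Jordan $*$-isomorphism. We have proved that
\begin{equation}\label{eq:affine}
\varphi(a)-\varphi(b)=\Theta(a-b)\qquad(a,b\in S).
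\end{equation}

\emph{The ideals correspond.} Let $B_0$ be the inverse image in $B$ of the center of $B/I_T$. It contains $T$. The closed real subspace $\{x\in A:\Theta(x)\in B_0\}$ is closed under the triple product and contains $S-S$. Differentiating along orbits shows that it contains $L_S$. By Lemma~\ref{lem:generation}, $\Theta(I_S)\subset B_0$.

Let $\chi$ be a character of $B_0$ vanishing on $I_T$, and let $N$ be the kernel of $\chi\Theta$ on $I_S$. It has real codimension at most two and contains $\{x,e,k\}$ for $x,e\in I_S$ and $k\in N$. Letting $e$ run through an approximate unit gives $xk+kx\in N$. Letting $-ix$ do the same gives $ik\in N$. Thus $N$ is a closed complex Jordan ideal of codimension at most one. Closed Jordan ideals of $C^*$-algebras are ideals \cite[Theorem~5.3]{CY}, and $I_S$ has no characters. Hence $N=I_S$. This proves $\Theta(I_S)\subset I_T$, and equality follows by symmetry.

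\emph{Multipliers.} For self-adjoint $x\in I_S$ and $\lambda\in\{1,i\}$, one checks in each coordinate that
\[
J(\lambda x^2)=\Theta(x)^*\Theta(\lambda x),\qquad uJ(\lambda x^2)u^*=\Theta(\lambda x)\Theta(x)^*.
\]
So $J(I_S)=u^*I_T$ and $uJ(I_S)u^*=I_Tu^*$ are both contained in $I_T$. Therefore $u\in M(I_T)$ and $J(I_S)=I_T$. For $m\in M(I_S)$ and self-adjoint $x\in I_S$,
\[
J(x)^2J(m)=J(x)J(xm+mx)-J(xmx)\in I_T.
\]
Applying this also to $m^*$ gives $J(m)\in M(I_T)$. The same argument applies to $J^{-1}$, so $J$ maps $M(I_S)$ onto $M(I_T)$. By \eqref{eq:affine}, we can take $c=\varphi(a_0)-uJ(a_0)$.

\emph{Uniqueness.} Suppose that $\Theta_1=u_1J_1$ also satisfies \eqref{eq:affine}. Both maps preserve triple products, so they agree on $I_S$ by Lemma~\ref{lem:generation}. For $m\in M(I_S)$ we then have $\{\Theta(m)-\Theta_1(m),y,y'\}=0$ for all $y,y'\in I_T$. An approximate unit gives $\Theta(m)=\Theta_1(m)$. This determines $u=\Theta(1)$, then $J$, and then $c$.
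\end{proof}

\subsection{Simple algebras, Hilbert space operators, and idempotents}

\begin{corollary}\label{cor:simple}
Let $S\subset A$ and $T\subset B$ be invariant sets containing no scalars, and let $\varphi:S\to T$ be a surjective isometry.
\begin{enumerate}
\item If $A$ and $B$ are simple and different from $M_2(\C)$, then $\varphi$ extends to a real-affine isometry of $A$ onto $B$, and $B$ is $*$-isomorphic to $A$ or to its opposite algebra.
\item If $A=\B(H)$ and $B=\B(K)$ with $\dim H,\dim K\ge3$, then $\varphi(X)=UXV^*+C$ for all $X\in S$, or $\varphi(X)=UX^*V^*+C$ for all $X\in S$. Here $U$ and $V$ are both unitary or both antiunitary.
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases Theorem~\ref{thm:main} applies with $M(I_S)=A$ and $M(I_T)=B$. A Jordan isomorphism onto a prime real algebra is multiplicative or antimultiplicative \cite{Her}. Since the centers are trivial, $J(i1)=\pm i1$. Thus $J$ or $J(\cdot)^*$ is a complex-linear $*$-isomorphism or $*$-anti-isomorphism. In the second case such maps are spatial.
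\end{proof}

\begin{corollary}[Idempotents]\label{cor:idempotents}
Suppose, in Theorem~\ref{thm:main}, that $S$ and $T$ consist of idempotents. Then there is a central projection $z\in M(I_T)$ such that
\[
\varphi(e)=zJ(e)+(1-z)(1-J(e))\qquad(e\in S).
\]
\end{corollary}
\begin{proof}
We work in one coordinate $\B(H_\rho)$ of $\M_T$. Choose $e\in S$ such that $J(e)$ is nontrivial there. By the $*$-strong convergence in Lemma~\ref{lem:local}, $uE+c$ is idempotent for every conjugate $E$ of $J(e)$ by an invertible element of $1+\F(H_\rho)$. Given $n\in\Nil(H_\rho)$, some such $E$ satisfies $En=n$ and $nE=0$. Then every $E+wn=(1-wn)E(1+wn)$ is such a conjugate too.

Compare coefficients of $w$ in the idempotent equation for $u(E+wn)+c$. The quadratic term gives $(un)^2=0$ for all $n$, so $u=\lambda1$. The linear term gives $cn+nc=(1-\lambda)n$ for all $n$, so $c=\frac12(1-\lambda)1$. Finally, $\lambda(E-\frac12)+\frac12$ is idempotent only if $\lambda^2=1$. Take $z=\frac12(1+u)$.
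\end{proof}

\section{Rough isometries and simple algebras}\label{sec:rough}
Two metric spaces are at finite Gromov--Hausdorff distance exactly when, for some $\eps$, there is an $\eps$-isometry from the first onto a subset at finite Hausdorff distance from the second. For whole Banach spaces, Gevirtz \cite{Gev} showed that surjective $\eps$-isometries are close to affine isometries. For simple $C^*$-algebras, an $\eps$-isometry between single orbits already produces a real-linear isometry between the algebras.

\begin{theorem}[Large-scale rigidity]\label{thm:rough}
Let $A$ and $B$ be simple unital $C^*$-algebras different from $M_2(\C)$. Let $S\subset A$ and $T\subset B$ be invariant sets not contained in the scalars. Suppose that $\varphi:S\to T$ is an $\eps$-isometry with $\sup_{b\in T}\dist(b,\varphi(S))<\infty$. Then there are a real Jordan $*$-isomorphism $J:A\to B$ and a unitary $u\in B$ such that
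\[
\dist\bigl(\varphi(a)-\varphi(b)-uJ(a-b),\ \C u\bigr)\le3\eps\qquad(a,b\in S).
\]
In particular, if $S$ and $T$ are at finite Gromov--Hausdorff distance, then $B$ is $*$-isomorphic to $A$ or to its opposite algebra.
\end{theorem}

No smallness of $\eps$ is required. The Krein--Milman argument of Section~\ref{sec:main} is not available when $\eps>0$, and we replace it by the following lemma.

\begin{lemma}\label{lem:extreme}
Suppose that $B$ has no irreducible representation of dimension at most two. Let $f\in B^*$ have norm at most one, and assume that every $\tau\in B^*$ with $\|f\pm\tau\|\le1$ is tracial. Then $f$ is an extreme point of the unit ball.
\end{lemma}
\begin{proof}
Not every functional on $B$ is tracial, so $\|f\|=1$. Write the polar decomposition in $W=B^{**}$ as $f=\sigma(v^*\,\cdot\,)$, where $\sigma$ is a normal state with support $e=v^*v$. If a state $\sigma'$ is dominated by a multiple of $\sigma$, then $\sigma\pm r(\sigma'-\sigma)$ are states for small $r>0$. Hence $(\sigma'-\sigma)(v^*\,\cdot\,)$ is tracial. Such states are norm dense among the normal states supported under $e$, so the conclusion holds for all of the latter.

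Suppose that $q\le e$ is the sum of two nonzero orthogonal projections $q_1,q_2$. The states $\sigma_j=\sigma(q_j\cdot q_j)/\sigma(q_j)$ have supports $q_j$, and $\tau=(\sigma_1-\sigma_2)(v^*\,\cdot\,)$ is tracial. Since
\[
\tau\bigl(v(q_1-q_2)x^*x\bigr)=(\sigma_1+\sigma_2)(x^*x),
\]
the set $\{x:\tau(Wx)=0\}$ equals $W(1-q)$. It is a two-sided ideal, so $q$ is central.

If $e$ were not minimal, $eW$ would thus be a direct summand in which every projection is central or minimal. Such an algebra is abelian or is $M_2(\C)$, contrary to the hypothesis on $B$. So $e$ is minimal, $\sigma$ is pure, and $f$ is extreme.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
We have $I_S=A$ and $I_T=B$, and all irreducible representations have dimension at least three. Choose $\varphi':T\to S$ with $\varphi\varphi'$ at bounded distance from the identity. Then $\varphi'$ is an $\eps'$-isometry for some $\eps'$, and $\varphi'\varphi$ is also at bounded distance from the identity.

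Let $\re f$ be the functional that Lemma~\ref{lem:transport} associates with $\omega_n\circ\pi$. If $\|f\pm\tau\|\le1$, then $\re\tau$ is bounded on $\varphi(S)$, and hence on $T$. By Lemmas~\ref{lem:independence} and~\ref{lem:generation}, $\tau$ is tracial. Lemma~\ref{lem:extreme} therefore gives (E) for $\varphi$, and in the same way for $\varphi'$.

Every irreducible representation is now matched. Fix one pair $(\pi,\rho)$, put $\Theta=\Theta_\pi$, and identify $A$ and $B$ with their faithful images. By \eqref{eq:matching}, the set $\Theta^{-1}(T)$ lies within a bounded distance of $A$. If a continuous real-linear functional $\chi$ on $\B(H_\pi)$ vanishes on $A$, then $\chi\Theta^{-1}$ is bounded on $T$, so it vanishes on $L_T$. Thus $\Theta^{-1}(L_T)\subset A$, and Lemma~\ref{lem:generation} gives $\Theta^{-1}(B)\subset A$. By symmetry, $\Theta(A)=B$.

Put $u=\Theta(1)$ and $J=u^*\Theta$. The estimate is \eqref{eq:matching}, and the last assertion follows as in Corollary~\ref{cor:simple}.
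\end{proof}

\section{\texorpdfstring{$L^p$}{Lp}-isometries on invariant sets of operators}\label{sec:Lp}
Let $H$ and $K$ be infinite-dimensional complex Hilbert spaces, not necessarily separable, and let $L^p(H)$ denote the Schatten class. Call $S\subset\B(H)$ an \emph{$L^p$-invariant set} if it has more than one point, $S-S\subset L^p(H)$, and $gSg^{-1}=S$ for every invertible $g\in1+\F(H)$. It carries the metric $\|a-b\|_p$.

\begin{theorem}[$L^p$ classification]\label{thm:Lp}
Let $1<p<\infty$ and $p\ne2$. Every surjective isometry between $L^p$-invariant sets $S\subset\B(H)$ and $T\subset\B(K)$ has one of the forms
\[
\varphi(X)=UXV^*+C,\qquad\varphi(X)=UX^*V^*+C,
\]
where $U$ and $V$ are both unitary or both antiunitary and $C\in\B(K)$.
\end{theorem}

We use three facts from McCarthy's paper \cite{McC}. The space $L^p$ is uniformly convex. Its norm is Fr\'echet differentiable away from zero, with derivative $\omega_t$ at a rank-one operator $t$ of norm one. Finally, for $p\ne2$, the equalities $\|X\pm Y\|_p^p=\|X\|_p^p+\|Y\|_p^p$ hold exactly when $X$ and $Y$ are \emph{disjoint}, that is, $X^*Y=XY^*=0$.

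\begin{proof}
\emph{The map at infinity.} Fix $b_0\in S$. The set $S$ contains a nonscalar operator. For $n\in\Nil(H)$ of norm one, Lemma~\ref{lem:lines} therefore gives points $X_R\in S$ such that $X_R-b_0-Rn$ is bounded in $L^p$. By differentiability of the norm, $S-b_0$ escapes along $\omega_n$. Moreover, $S-S$ has dense real span in $L^p(H)$, because $\F_0(H)$ is dense when $p>1$ and $\dim H=\infty$. The same statements hold for $T$.

Lemma~\ref{lem:transport} gives $\psi_n$ of norm at most one with $\psi_n(\varphi(a)-\varphi(b))=\omega_n(a-b)$. The vectors $R^{-1}(\varphi(X_R)-\varphi(b_0))$ have norms tending to one, and so do their values under $\psi_n$. By uniform convexity they converge to a unit vector $\theta(n)$. Extend $\theta$ by positive homogeneity. Passing to the limit in the isometry identity gives
\begin{equation}\label{eq:cone}
\|\theta(n)-\theta(m)\|_p=\|n-m\|_p\qquad(n,m\in\Nil(H)).
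\end{equation}

Apply the same construction to $\varphi^{-1}$ and take real-linear combinations. For each $t\in\F_0(K)$ we obtain a functional $\psi'_t$ on $L^p(H)$ with
\begin{equation}\label{eq:dual}
\psi'_t(a-b)=\omega_t(\varphi(a)-\varphi(b)),\qquad\text{and hence}\qquad\psi'_t(n)=\omega_t(\theta(n)).
\end{equation}
By the density statements, $t\mapsto\psi'_t$ is well defined, real linear and injective. The functionals $\omega_t$ separate the points of $L^p(K)$, so $\theta$ extends to a real-linear map on $\F_0(H)$. By \eqref{eq:cone}, it sends disjoint elements of $\Nil(H)$ to disjoint operators.

\emph{Preservation of rank one.} Let $n=e_1\otimes e_2$ with $e_1,e_2$ orthonormal. Put $D=\theta(n)$ and $\Xi(x)=D^*\theta(x)D^*$. If $m\in\Nil(H)$ is disjoint from $n$, then $\Xi(m)=0$. For skew-adjoint $w\in\F(H)$, differentiate
\[
\theta(e^{sw}ne^{-sw})^*\,\theta(e^{sw}me^{-sw})=0
\]
at $s=0$ and multiply by $D^*$ on the right. Since $\theta(m)D^*=0$, this gives $\Xi([w,m])=0$.

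Extend $e_1,e_2$ to any finite orthonormal system of length at least four, and put $e_{jk}=e_j\otimes e_k$. Every nonzero complex multiple of $e_{jk}$ with $j\ne1$, $k\ne2$ and $j\ne k$ is a permissible $m$. Moreover,
\[
[e_{1j}-e_{j1},e_{jk}]=e_{1k},\qquad[e_{2k}-e_{k2},e_{jk}]=e_{j2}\qquad(j,k\ge3,\ j\ne k),
\]
and $[e_{1j}-e_{j1},e_{j1}]=e_{11}-e_{jj}$ for $j\ge2$. So $\Xi$ vanishes on every $x\in\F_0(H)$ with $\langle xe_2,e_1\rangle=0$.

If $t=DyD$ is traceless, with $y\in\F(K)$, then $\psi'_t=\omega_y\circ\Xi$ on $\F_0(H)$. These functionals thus span a real space of dimension at most two. If $D$ had rank at least two, the operators $t$ would form a real space of dimension at least six, contrary to injectivity. Hence $D$ has rank one, and $\psi_n=\omega_{\theta(n)}$ by smoothness.

\emph{Conclusion.} Lemma~\ref{lem:wigner} applies to $\theta$. Preservation of disjointness excludes its first two alternatives, so $\theta$ is elementary. By symmetry, $\psi'_t=\omega_{\Theta'(t)}$ for an elementary map $\Theta'$, given by isometries $U',V':K\to H$. By \eqref{eq:dual}, $\theta(n)$ is $U'^*nV'$ or its adjoint. Since $\theta$ preserves norms, $U'$ and $V'$ are surjective. The first identity in \eqref{eq:dual} now gives $\varphi(a)-\varphi(b)=\Theta'^{-1}(a-b)$.
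\end{proof}

\section{Comparison of the metric settings}\label{sec:comparison}
The three classifications use the same asymptotic lines. They differ in how the transported functionals are shown to have rank one, and in whether the scalar term is recovered.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}p{.33\textwidth}p{.24\textwidth}X@{}}
\toprule
Sets & Maps & Conclusion\\
\midrule
Proper $M_2$-free invariant sets in $C^*$-algebras & Surjective isometries & $uJ(a)+c$, with $J(I_S)=I_T$.\\
Invariant sets not contained in $\C1$, in simple unital algebras other than $M_2(\C)$ & $\eps$-isometries with coarsely dense image & Within $3\eps$ of $uJ(a)+c$ modulo $\C u$, with $J(A)=B$.\\
$L^p$-invariant sets, $1<p<\infty$, $p\ne2$ & Surjective isometries & A bijective elementary map plus a constant.\\
\bottomrule
\end{tabularx}
\end{center}

Corollaries~\ref{cor:simple} and~\ref{cor:idempotents} contain the operator-norm classifications of \cite{QRW}, without separability and in every dimension at least three. Theorem~\ref{thm:Lp}, followed by the computation in Corollary~\ref{cor:idempotents}, contains the fixed-rank and perturbation-class theorems of \cite{QRW} for $1<p<\infty$, $p\ne2$. For general sets the exponent $p=2$ must be excluded, as the Hilbert space $S=L^2(H)$ shows. The endpoint $p=1$ is settled for idempotents in \cite{QRW} and is not treated here, since the trace norm is not differentiable at rank-one operators.

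We finish by showing that both hypotheses of Theorem~\ref{thm:main} are needed.

\begin{example}[Properness]
Let $S=T$ be the set of all idempotents of $\B(H)$, where $\dim H\ge3$. Every nontrivial idempotent satisfies $\|E\|=\|1-E\|$. So the map that exchanges $0$ and $1$ and fixes all other points is a surjective isometry. It is not affine, because it does not respect the relation $P+Q=(P+Q)+0$ for orthogonal rank-one projections $P,Q$.
\end{example}

\begin{example}[Two-dimensional representations]
Let
\[
A=\{f\in C([-1,1],M_2\otimes M_2):f(0)\in M_2\otimes1\},\qquad A_0=\{f\in A:\tr f(0)=0\}.
\]
Let $S$ consist of those $f\in A_0$ that are nowhere scalar. This is a proper invariant set with $I_S=A$. Let $\sigma$ be the $*$-anti-automorphism of $M_2\otimes M_2$ given by $x\mapsto(\tr x)1-x$ on the first factor and by transposition on the second. For $f\in A_0$ put
\[
(\Lambda f)(s)=f(s)\quad(s\ge0),\qquad(\Lambda f)(s)=-\sigma(f(s))\quad(s\le0).
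\]
The two formulas agree at $s=0$, and $\Lambda$ restricts to a surjective isometry of $S$.

Suppose that $\Lambda=uJ+c$ on $S$. Since $S$ is open in $A_0$, we have $\Lambda=uJ$ on $A_0$. For $g(s)=s1$, apply $uJ$ to the identity $\{g,g,1\}=2g^2$. This gives $s^2u(s)=s|s|1$, which contradicts the continuity of $u$. Thus one two-dimensional representation is enough to destroy the form \eqref{eq:standard}. The map $\Lambda$ is still affine. We have not determined whether affinity alone persists for proper sets that are not $M_2$-free.
\end{example}

\end{document}
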